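\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quaternion Bernoulli equations]
{Invariant tori and chaos in quaternion Bernoulli equations of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the quaternion Bernoulli equations $\dot q=a(cq-q^n)$. For $c$ real and $a$ purely imaginary, X. Zhang showed that invariant tori fill almost all of $\HH$, and he studied the flow on them for $n=2,3$. He conjectured that a quaternion polynomial equation of degree at least three with invariant tori has infinitely many tori of periodic orbits and infinitely many tori of dense orbits. We prove this for all $n\ge3$ when $c$ is real, and for all equations $\dot q=af(q)$ with $a$ purely imaginary and $f$ a real polynomial: the rotation number is unbounded on every family of tori. We then disprove the general conjecture on an open set of equations in every degree $n\ge3$. It already fails for cubic Bernoulli equations. Finally, for every $n\ge3$ we find Bernoulli equations with Smale horseshoes and with $c$ arbitrarily close to a nonzero real number.
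\end{abstract}

\maketitle

\section{Introduction and main results}

A polynomial differential equation in one complex variable has no limit cycles and no complicated recurrence. Much less is known when the variable lies in the quaternion field $\HH$. Periodic solutions of nonautonomous equations were studied by Campos and Mawhin \cite{CM} and by Wilczy\'nski \cite{Wil}. Later work treats linear equations \cite{KX} and the global solvability of Riccati equations \cite{Gr}.

Among autonomous nonlinear equations, Gasull, Llibre and Zhang \cite{GLZ} described the homogeneous ones. Zhang \cite{Z} considered the Bernoulli equations
\begin{equation}\label{ber}
\dot q=a(cq-q^n),\qquad a,c\in\HH\setminus\{0\},\quad n\ge2.
\end{equation}
For $c\in\R$ and $a+\overline a=0$ he found two first integrals, and showed that invariant tori fill a set of full measure \cite[Theorem 1]{Z}.

Here an \emph{invariant torus} is an invariant $C^1$ embedded $2$--torus without singularities. We call it \emph{periodic} if all its orbits are periodic, and \emph{minimal} if all its orbits are dense in it. By \cite[Theorems 2 and 4]{Z} the above tori are periodic for $n=2$, while infinitely many tori of each kind occur for $n=3$. The case $n\ge4$ was left open, and the following conjecture was proposed.

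\smallskip
\noindent{\bf Conjecture} (\cite{Z}). \emph{A quaternion polynomial differential equation of degree at least three that has invariant tori has infinitely many periodic tori and infinitely many minimal tori.}
\smallskip

We begin with a class containing \eqref{ber} for real $c$, namely
\begin{equation}\label{af}
\dot q=af(q),\qquad a\in\HH\setminus\{0\},
\end{equation}
where $f$ is a real polynomial of degree $n\ge2$. If $a+\overline a=0$, a conjugation and a rescaling of time give $a=i$. Write $q=x+pi+\rho e^{i\theta}j$. Then $\rho$ is a first integral, and for each $\rho>0$ the pair $(x,p)$ satisfies a planar system $\X_\rho$ independent of $\theta$; see \eqref{red}. Over each periodic orbit of $\X_\rho$ lies an invariant torus. We denote the union of these tori by $\T$. The \emph{rotation number} $R$ of such a torus is the increment of $\theta/2\pi$ during one minimal period of the planar orbit.

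\begin{theorem}\label{t1}
For equation \eqref{af} the following statements hold.
\begin{itemize}
\item[$(a)$] If $a+\overline a=0$, then $\T$ is open and nonempty, and $R$ is real analytic on $\T$. The flow on each of its tori is analytically conjugate to a linear flow. The torus is periodic if $R$ is rational, and minimal otherwise.
\item[$(b)$] If $a+\overline a=0$, then $\T$ has full measure in $\HH$ if and only if $f'$ is real and nonzero at every nonreal complex zero of $f$.
\item[$(c)$] Equation \eqref{ber} with $c\in\R$ satisfies the condition on $f$ in $(b)$. It has no invariant tori if $a+\overline a\ne0$.
\end{itemize}
\end{theorem}

Statement $(c)$ is essentially contained in \cite{Z}. Our first main result extends \cite[Theorem 2$(b)$]{Z} to all degrees, all real polynomials and all families of tori.

\begin{theorem}\label{t2}
For equation \eqref{af} with $a+\overline a=0$ and $n\ge3$ the following statements hold.
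\begin{itemize}
\item[$(a)$] The rotation number is unbounded on every connected component of $\T$. In particular, in each component every rotation of the circle occurs as the Poincar\'e map of infinitely many tori.
\item[$(b)$] The periodic tori are dense in $\T$, and the minimal tori fill a subset of full measure in $\T$.
\end{itemize}
\end{theorem}

Thus the conjecture holds for all Bernoulli equations with real $c$. Whenever such an equation of degree $n\ge3$ has an invariant torus, its periodic orbits are dense in $\HH$ and almost every orbit is dense in a torus.

Our second main result is that the general conjecture is false. It fails robustly, even among equations with coefficients on one side only,
\begin{equation}\label{gen}
\dot q=d_nq^n+\dots+d_1q+d_0,\qquad d_k\in\HH,\quad d_n\ne0.
\end{equation}

\begin{theorem}\label{t3}
For every $n\ge3$ there is a nonempty open set $\mathcal U_n\subset\HH^{n+1}$ of equations \eqref{gen} such that the following statements hold.
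\begin{itemize}
\item[$(a)$] Each equation in $\mathcal U_n$ has two normally hyperbolic invariant tori. Its only compact minimal sets outside these tori are $n$ singularities and two periodic orbits. In particular, it has at most two tori that are periodic or minimal.
\item[$(b)$] For all sufficiently small $\e>0$, the set $\mathcal U_3$ contains the Bernoulli equation
\begin{equation}\label{ex}
\dot q=(i-\e)q+e^{(\pi/6+2\e)i}q^3.
\end{equation}
\end{itemize}
\end{theorem}

For $c\notin\R$, equation \eqref{ber} was treated in \cite{Z} only when $n=2$ and $a\in\R$. Our last result shows that in no degree $n\ge3$ does the regular behaviour found for real $c$ extend to all $c$.

\begin{theorem}\label{t4}
Let $a_*\ne0$ be purely imaginary and let $c_*\ne0$ be real. Assume that $n\ge4$, or that $n=3$ and $c_*<0$. Then every neighbourhood of $(a_*,c_*)$ in $\HH^2$ contains a nonempty open set of parameters for which \eqref{ber} has a hyperbolic periodic orbit with a transversal homoclinic orbit. These equations have Smale horseshoes, and hence compact invariant sets of positive topological entropy.
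\end{theorem}

We do not decide whether the counterexamples of degree $n\ge4$ can also be chosen of Bernoulli type.

The first integrals used below extend those of \cite{Z}. The obstacle there was the parametrization of the tori. We avoid it by writing $R$ as an integral along an orbit of a holomorphic vector field, and following each family until this integral diverges. Theorem \ref{t3} combines an explicit global Lyapunov function with the standard normal form method for a zero--Hopf bifurcation \cite[Section 7.4]{GH}. Theorem \ref{t4} uses Melnikov's method, with a small damping term that selects a periodic orbit, as in Holmes and Marsden \cite{HM} and Wiggins \cite[Section 4.1]{Wig}.

Section \ref{s2} contains the reduction of \eqref{af} and the standard facts we need. The theorems are proved in Section \ref{s3}. The appendix computes $R$ for $n=2$.

\section{Basic preliminaries}\label{s2}

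A nonreal quaternion can be written as $q=x+yI$ with $x\in\R$, $y>0$ and $I^2=-1$. For a real polynomial $f$ put
\[
\zeta=x+iy,\qquad f(\zeta)=u+iv,\qquad B=v/y .
\]
Then $f(q)=u+vI$, and $u$ and $B$ are polynomials in $x$ and $y^2$. Define locally
\[
h=\re\int\frac{d\zeta}{f(\zeta)},\qquad\text{so that}\qquad dh=\frac{u\,dx+v\,dy}{|f|^2}.
\]
Along any smooth curve $q(t)$, the quaternion $\dot x+\dot yI$ is the orthogonal projection of $\dot q$ on the plane $\R+\R I$. This plane contains $f(q)$. Therefore
\begin{equation}\label{hdot}
\dot h=\re\big(\dot q\,f(q)^{-1}\big).
\end{equation}
By continuity the formula also holds at real points where $h$ is smooth.

In the coordinates $q=x+pi+\rho e^{i\theta}j$ we have $y^2=p^2+\rho^2$, and $\dot q=if(q)$ becomes
\begin{equation}\label{red}
\dot x=-pB,\qquad \dot p=u,\qquad \dot\rho=0,\qquad \dot\theta=B.
\end{equation}
The first two equations form the system $\X_\rho$. They imply $\dot\zeta=(p/y)\,if(\zeta)$.

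A \emph{leaf} is a nonconstant orbit of the holomorphic equation
\begin{equation}\label{leaf}
d\zeta/d\tau=if(\zeta),\qquad\text{that is,}\qquad dx/d\tau=-v,\quad dy/d\tau=u.
\end{equation}
An \emph{arch at level} $\rho$ is an arc of a leaf which lies in $\{y>\rho\}$ except for its two endpoints, where it meets $\{y=\rho\}$ transversally. A \emph{loop at level} $\rho$ is a closed leaf in $\{y>\rho\}$.

We shall use three standard facts.

\smallskip
(A) A compact normally hyperbolic invariant manifold has a neighbourhood in which the maximal invariant set of any $C^1$ close vector field is a $C^1$ close normally hyperbolic manifold. This includes hyperbolic singularities and periodic orbits. A manifold with boundary persists as a locally invariant manifold. Suppose that the tangential growth is subexponential and the perturbation depends smoothly on a parameter. Then the manifold, its local stable and unstable manifolds and their fibres are $C^k$, also in the parameter, for any prescribed finite $k$. See \cite{Fe,HPS}.

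\smallskip
(B) A compact invariant set $S$ is (internally) \emph{chain transitive} if, for all $\delta,T>0$, any two of its points are joined by finitely many orbit segments in $S$ of duration at least $T$, with jumps smaller than $\delta$. Compact minimal sets are chain transitive. A chain transitive set meeting the basin of an attractor or a repeller is contained in that attractor or repeller. See \cite{Co,HSZ}.

This property passes to limits. Let $S_k$ be chain transitive sets of some flows, and let $\pi_k$ be continuous maps from $S_k$ into a fixed compact subset of $\R^d$. Suppose that $\frac d{dt}\pi_k=\mathcal Y(\pi_k)+o(1)$ along orbits, uniformly as $k\to\infty$, where $\mathcal Y$ is a smooth vector field. Then every Hausdorff limit of $\pi_k(S_k)$ is chain transitive for $\mathcal Y$. To see this, apply Gronwall's inequality to chains whose segments have durations in $[T,2T]$.

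\smallskip
(C) A transversal homoclinic orbit to a hyperbolic periodic orbit persists under $C^1$ small perturbations. By the Smale--Birkhoff theorem it implies a horseshoe for an iterate of a return map \cite[Section 5.3]{GH}.

\section{Proof of the main results}\label{s3}

\subsection{Proof of Theorem \ref{t1}}

In $(a)$ and $(b)$ we may take $a=i$ and $f$ monic.

\smallskip
\noindent\emph{Statement $(a)$.} The map $(x,p)\mapsto\zeta$ sends each half plane $\pm p>0$ diffeomorphically onto $\{y>\rho\}$. It sends orbits of $\X_\rho$ into leaves, with $d\tau=p\,dt/y$. The system $\X_\rho$ is reversible under $p\mapsto-p$, and it is transversal to $\{p=0\}$ away from its singularities. Hence its periodic orbits are exactly the preimages of arches and the components of the preimages of loops. By \eqref{red}, the rotation number of an arch $\gamma$ is
\begin{equation}\label{rot}
R=\frac1\pi\int_\gamma\frac{v\,d\tau}{\sqrt{y^2-\rho^2}}
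=-\frac1\pi\int_\gamma\frac{dx}{\sqrt{y^2-\rho^2}} .
\end{equation}
For a loop the factor $1/\pi$ is replaced by $1/(2\pi)$.

Arches persist under small changes of the leaf and of $\rho$, by transversality. Loops persist too: the flow of \eqref{leaf} over one period is holomorphic and fixes the loop pointwise, so it is the identity nearby. Thus $\T$ is open. By the implicit function theorem the period $T$ of the planar orbit is analytic on $\T$, and hence so is $R$. On each torus the angles
\[
2\pi t/T\qquad\text{and}\qquad\theta-\int_0^t(B-2\pi R/T)\,dt
\]
have the constant velocities $2\pi/T$ and $2\pi R/T$. This gives the linearization and the stated dichotomy.

It remains to show that $\T\ne\emptyset$. Along a leaf the critical points of $y$ are the points where $u=0$, and there $d^2y/d\tau^2=-vu_x$. So the nondegenerate maxima in the upper half plane form the set
\[
E=\{\zeta:\ y>0,\ u=0,\ vu_x>0\}.
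\]
Every point of $E$ is the top of small arches.

Suppose first that $f=\zeta^n$, and put $m=n-1$. If $\zeta=re^{i\alpha}$ with $0<\alpha<\pi$ and $u=0$, then $\cos n\alpha=0$ and
\begin{equation}\label{hom}
\cos m\alpha=\sin n\alpha\sin\alpha\ne0,\qquad vu_x=nr^{2n-1}\sin\alpha>0.
\end{equation}
Thus all these points belong to $E$. For general $f$, the polynomials
\[
f_\lambda(\zeta)=\lambda^{-n}f(\lambda\zeta)
\]
tend to $\zeta^n$ as $\lambda\to\infty$. The implicit function theorem shows that $E\ne\emptyset$ for $f_\lambda$ with $\lambda$ large, and hence for $f$. This proves $(a)$.

\smallskip
\noindent\emph{Statement $(b)$.} Suppose that the condition holds. The residues of $1/f$ in the upper half plane are real, so $h$ is single valued there. It tends to $\pm\infty$ at the zeros of $f$ in that half plane. Since $n\ge2$, it has a finite limit $h_\infty$ at infinity.

For fixed $\rho>0$ we have $dh=|f|^{-2}(u\,dx+pB\,dp)$. Hence $h$ is a first integral of $\X_\rho$, and its critical points are singularities of $\X_\rho$. These are given by $u=pv=0$ and are finite in number. Every noncritical level other than $h_\infty$ is compact and contains no singularities, so it consists of periodic orbits. The remaining levels have area zero. By Fubini's theorem $\T$ has full measure.

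Conversely, suppose that the condition fails at a zero $\zeta_0$ with $y_0=\im\zeta_0>0$. For \eqref{leaf} this zero is a focus, a node, or a point with elliptic sectors; see \cite{AGP}. So there is an open set of points $\zeta$ whose leaves tend to $\zeta_0$, in one time direction, without leaving $\{y>y_0/2\}$. The quaternions with such a $\zeta$ and with $0<\rho<y_0/2$ form an open set disjoint from $\T$. This proves $(b)$.

\smallskip
\noindent\emph{Statement $(c)$.} For $f=c\zeta-\zeta^n$ we have $f'=-mc$ at each nonzero root. The function $h=-(mc)^{-1}\log|1-cq^{-m}|$ is smooth away from the singularities of \eqref{ber}, and $\dot h=\re a$ by \eqref{hdot}. If $\re a\ne0$, every nonempty compact invariant set therefore contains a singularity. \qed

\subsection{Proof of Theorem \ref{t2}}

Again let $a=i$ and let $f$ be monic.

\smallskip
\noindent\emph{Statement $(a)$.} Let $\F$ be a component of $\T$. Take a torus in $\F$, with arch or loop $\gamma$ at level $\rho_0$. We first put $\gamma$ in general position.

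The algebraic set $D=\{u=u_x=0\}$ is finite. Otherwise it would contain a smooth arc on which $f'\ne0$, and hence $u_y\ne0$. Since $du=0$ along this arc, it would be horizontal. This is impossible, because $u$ is monic of degree $n$ in $x$.

Extend $\gamma$ to the family of leaves $\gamma_s(\tau)=Z(s+i\tau)$, where $Z'=f(Z)$. For small real $s$ they give arches or loops at level $\rho_0$ belonging to $\F$. All but finitely many of them avoid $D$. So we may assume that all critical points of $y$ on $\gamma$ are nondegenerate.

The corresponding critical values $y_l(s)$ are then smooth, and
\[
dy_l/ds=v\ne0,
\]
where $v$ is evaluated at the critical point. Thus critical values with opposite signs of $v$ move in opposite directions. After a further small change of $s$, we may assume that \emph{$v$ has the same sign at any two critical points of equal height}.

\smallskip
\emph{Case 1: $y$ has an interior local minimum on $\gamma$.} This includes all loops. Let $\rho_1>\rho_0$ be the least value of $y$ at such a minimum. There are no critical values in $[\rho_0,\rho_1)$. So for $\rho$ in this interval, $\gamma\cap\{y\ge\rho\}$ is an arch or a loop at level $\rho$ belonging to $\F$.

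Let $\rho\uparrow\rho_1$ in \eqref{rot}. A neighbourhood of each minimum of height $\rho_1$ gives a logarithmically divergent contribution, with the sign of $v$. These signs agree. The rest of the integral stays bounded, since any other intersection with $\{y=\rho_1\}$ is transversal. Hence $|R|\to\infty$.

\smallskip
\emph{Case 2: $\gamma$ is an arch with only one critical point.} We call such an arch \emph{simple} when this point, its top, belongs to $E$. The simple arches with a given top $\zeta\in E$ all belong to one component of $\T$, and this component is locally constant in $\zeta$. Let $E_0$ be the component of $E$ containing the top of $\gamma$. Then every simple arch with top in $E_0$ belongs to $\F$.

When a simple arch shrinks to its top, \eqref{rot} and $d^2y/d\tau^2=-vu_x$ give
\begin{equation}\label{top}
R^2\longrightarrow \frac{v}{y\,u_x}.
\end{equation}
Since $u_x\ne0$ on $E$, the curve $E_0$ is a graph $x=x(y)$ over an open interval $(y_1,y_2)$. Along it the Cauchy--Riemann equations give
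\[
\frac{dv}{dy}=v_y-v_x\frac{u_y}{u_x}=\frac{|f'|^2}{u_x}.
\]
As $vu_x>0$, the function $|v|$ increases with $y$ on $E_0$.

Suppose that $y_2<\infty$. Then $x(y)$ is bounded, being a root of a monic polynomial with bounded coefficients. Take an accumulation point of $E_0$ at height $y_2$. It satisfies $u=0$ and $v\ne0$, and it does not belong to $E$. Hence $u_x=0$ there, and \eqref{top} shows that $R$ is unbounded on $\F$.

Suppose now that $y_2=\infty$. The scaling $\zeta\mapsto\zeta/\lambda$ maps arches of $f$ to arches of $f_\lambda$, and it preserves $R$ by \eqref{rot}. The points $\zeta_\lambda=x(\lambda)/\lambda+i$ satisfy $\re f_\lambda(\zeta_\lambda)=0$, so they are bounded as $\lambda\to\infty$. Along a sequence they converge to a point $\zeta_\infty$ with $\im\zeta_\infty=1$ and $\re\zeta_\infty^n=0$.

For the polynomial $\zeta^n$ the function $\re\zeta^{-m}$ is constant on leaves. By \eqref{hom}, the leaf through $\zeta_\infty$ is a petal
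\[
r^m=C|\cos m\alpha|,\qquad |\alpha-k\pi/m|<\pi/(2m),
\]
for some $C>0$ and $k\in\{0,\dots,m\}$. Its part in the upper half plane is an arc with $y\to0$ at both ends. By \eqref{hom} all critical points of $y$ on this arc are nondegenerate maxima, so $\zeta_\infty$ is the only one. The arc therefore consists of its top and two graphs $x=x_\pm(y)$, $0<y<1$. For each $\rho\in(0,1)$ it contains a simple arch, with
\begin{equation}\label{petal}
|R|=\frac1\pi\left|\int_\rho^1\frac{x_+'(y)-x_-'(y)}{\sqrt{y^2-\rho^2}}\,dy\right| .
\end{equation}

The slope $dx/dy=-\tan n\alpha$ tends to $\cot\alpha$ at an end where $\cos m\alpha=0$. It tends to $0$ at an end where $\alpha=0$ or $\pi$. Thus the two limiting slopes are
\[
\cot\frac{(2k-1)\pi}{2m}\ \text{ and }\ \cot\frac{(2k+1)\pi}{2m}\quad\text{if }0<k<m,
\]
and they are $0$ and $\pm\cot(\pi/2m)$ if $k=0$ or $k=m$. Since $m\ge2$, they are different in every case. So \eqref{petal} tends to infinity as $\rho\to0$.

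Given $K>0$, fix $\rho$ for which \eqref{petal} exceeds $K$. For large $\lambda$ in our sequence, the leaf of $f_\lambda$ through $\zeta_\lambda$ contains an arch at level $\rho$ that is $C^2$ close to the arch just considered. It is simple, has top $\zeta_\lambda$, and has $|R|>K$. Scaling back gives a simple arch with top in $E_0$ and $|R|>K$.

Hence $R(\F)$ is always an unbounded interval. The Poincar\'e map of a torus on a circle $(x,p)=\mathrm{const}$ is the rotation by $2\pi R$. This proves $(a)$.

\smallskip
\noindent\emph{Statement $(b)$.} By $(a)$ and analyticity, $R$ is nonconstant on every ball in $\T$. So it takes rational values in every ball. Each of its level sets has measure zero, and hence so does $R^{-1}(\mathbb Q)$. \qed

\subsection{Proof of Theorem \ref{t3}}

We first determine the dynamics of \eqref{ex}. In this subsection
\[
a=e^{(\pi/6+2\e)i},\qquad a_0=\re a,\qquad b=i-\e.
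\]
Write $q=z+wj$ with $z,w\in\mathbb C$, and set $W=z^2$, $N=|z|^2$, $M=|w|^2$. Equation \eqref{ex} becomes
\begin{equation}\label{zw}
\begin{aligned}
\dot z&=bz+a\big(z^3-M(2z+\overline z)\big),\\
\dot w&=\big(b+a(2\re W+N-M)\big)w .
\end{aligned}
\end{equation}
The planes $\{z=0\}$ and $\{w=0\}$ are invariant. The singularities are the origin, which is a hyperbolic sink, and the points $\pm z_*$ with $z_*^2=W_*:=-b/a$.

\smallskip
\noindent\emph{Step 1: a Lyapunov function.} In this step all constants are independent of small $\e$, and the estimates hold on the whole set $\{zw\ne0\}$. Define $\phi$ by $aW=-iNe^{i\phi}$, and let $V_0=\log M-\frac32\log N$. From \eqref{zw},
\[
\dot V_0=\e+2a_0N+\re\big((4a_0-3a)W\big)+M\big(4a_0+3\re(a\overline z/z)\big).
\]
We have $2a_0=\sqrt3+O(\e)$ and $(4a_0-3a)W=-(\sqrt3+O(\e))Ne^{i\phi}$. Since $2\sqrt3-3>2/5$, it follows that
\begin{equation}\label{V0}
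\dot V_0\ge\e+\sqrt3\,N(1-\cos\phi)+\tfrac25M-C\e N .
\end{equation}
Also from \eqref{zw},
\[
\dot N/N=-2\e+2N\sin\phi+O(M),\qquad \dot\phi=2-2N\cos\phi+O(M).
\]
Let $g(N)=N(1-N)/(1+N)^2$. Both $g$ and $Ng'$ are $O(\min\{1,N\})$. Using $\sin^2\phi\le2(1-\cos\phi)$, we get
\[
\frac d{dt}(g\sin\phi)=2N\Big(\frac{1-N}{1+N}\Big)^2+O\big(N(1-\cos\phi)+M+\e N\big).
\]
Put $V=V_0+\gamma_0\, g\sin\phi$ with a small fixed $\gamma_0>0$. By \eqref{V0} there are $c_1,C_1>0$ such that
\[
\dot V\ge\e+N(c_1Q-C_1\e),\qquad Q=1-\cos\phi+\Big(\frac{1-N}{1+N}\Big)^2+\frac MN .
\]
Let $\Omega=\{Q\le2C_1\e/c_1\}$. Then for some $c_2>0$,
\begin{equation}\label{V}
\dot V\ge\e+c_2\e|q|^2\qquad\text{outside }\Omega .
\end{equation}
On $\Omega$ we have $|W-W_*|^2+M=O(\e)$.

\smallskip
\noindent\emph{Step 2: a normal form at $\pm z_*$.} Set $\xi=W_*/W-1$. Then
\begin{equation}\label{xi}
\dot\xi=-2b\xi+2aM(1+\xi)(2+|W|/W).
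\end{equation}
For $\e=0$ we have $W_*=-(1+\sqrt3i)/2$, and Taylor expansion gives
\begin{align*}
\dot\xi&=-2i\xi+M\Big[\sqrt3+3i+\frac{\sqrt3+7i}{2}\,\xi+F_1\overline\xi+O(|\xi|^2)\Big],\\
\dot M/M&=\re(3i\xi+F_2\xi^2)+\frac{\sqrt3}4|\xi|^2-\sqrt3M+O(|\xi|^3).
\end{align*}
The values of $F_1,F_2$ are not needed. The coefficients vary analytically with $\e$, and $\dot M/M$ acquires the constant term
\[
\mu=-2\e+2a_0(2\re W_*+|W_*|)=-5\e+O(\e^2).
\]

Make the change of variables
\[
\xi=\eta+M(k_0+k_1\overline\eta),\qquad \widetilde M=M\exp\re(k_2\eta+k_3\eta^2).
\]
Choose $k_0,k_1$ to remove the terms $M$ and $M\overline\eta$ from $\dot\eta$. Choose $k_2,k_3$ to remove the terms $\eta,\eta^2$ and their conjugates from the logarithmic derivative of $\widetilde M$. The divisors are close to $\pm2i$ or $\pm4i$, so the $k_l$ are analytic in $\e$. At $\e=0$ we have $k_0=(\sqrt3+3i)/(2i)$. The result is
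\begin{align*}
\dot\eta&=-2b\eta+\widetilde M\big[\kappa\eta+O(|\eta|^2+\widetilde M)\big],\\
\dot{\widetilde M}&=\widetilde M\big[\mu+\kappa_1|\eta|^2+\kappa_2\widetilde M
+O(|\eta|^3+\widetilde M|\eta|+\widetilde M^2)\big],
\end{align*}
where, at $\e=0$,
\begin{gather*}
\kappa=\frac{\sqrt3+7i}2-\frac{3i}2k_0,\qquad \re\kappa=-\frac{\sqrt3}4,\\
\kappa_1=\frac{\sqrt3}4,\qquad \kappa_2=\re(3ik_0)-\sqrt3=\frac{\sqrt3}2 .
\end{gather*}

Put $\chi=\sqrt{\kappa_1/\e}\,\eta$, $X=|\chi|^2$ and $Y=\kappa_2\widetilde M/\e$. Then
\begin{equation}\label{nf}
\begin{aligned}
\dot\chi&=-2i\chi+\e(2+\kappa Y/\kappa_2)\chi+O(\e^{3/2}),\\
\dot Y&=\e Y(X+Y-5)+O(\e^{3/2}),
\end{aligned}
\end{equation}
with remainders estimated in $C^1$ on bounded sets. In the time $\e t$, up to an error $O(\sqrt\e)$, the pair $(X,Y)$ satisfies the Lotka--Volterra system
\begin{equation}\label{LV}
X'=X(4-Y),\qquad Y'=Y(X+Y-5).
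\end{equation}

On the segment $X+Y=K$ this system gives $(X+Y)'=Y^2-9Y+4K$, which is positive for $K\ge6$. Let $\B_\pm=\{X+Y\le K\}$ be the corresponding neighbourhoods of $\pm z_*$ in $\HH$. By Step 1 we can fix $K\ge6$, independent of $\e$, with $\Omega\subset\B_+\cup\B_-$. For small $\e$ the vector field points strictly outwards on $\partial\B_\pm$.

\smallskip
\noindent\emph{Step 3: every orbit meets $\B_+\cup\B_-$ or tends to the origin.} On $\{z=0\}$ we have $\dot M=-2M(\e+a_0M)$, so all orbits tend to the origin. On $\{w=0\}$ equation \eqref{xi} is $\dot\xi=(2\e-2i)\xi$, and $z=\infty$ corresponds to $\xi=-1$. A point with $|\xi|\le1$ tends to $\pm z_*$ in backward time. A point with $|\xi|\ge1$ tends to the origin in forward time.

Now take an orbit with $zw\ne0$ that never meets $\B_\pm$. Let $t_+$ be the end of its interval of existence. We have
\begin{equation}\label{norm}
\frac d{dt}\log|q|^2=2\re(b+aq^2)\le-2\e+2N-2a_0M .
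\end{equation}
If $t_+<\infty$, then $|q|\to\infty$, and \eqref{norm} gives $\int^{t_+}|q|^2dt=\infty$. So whether or not $t_+$ is finite, \eqref{V} gives $V\to\infty$ as $t\to t_+$. As $g$ is bounded, $M/N^{3/2}\to\infty$. Once this ratio is large enough, $2N-2a_0M\le\e$, whatever the value of $N$. Then \eqref{norm} shows that $t_+=\infty$ and $q\to0$.

\smallskip
\noindent\emph{Step 4: the chain transitive sets in $\B_\pm$.} In the closed first quadrant, system \eqref{LV} has two hyperbolic saddles $(0,0)$ and $(0,5)$, and a hyperbolic source $(1,4)$. Volterra's function satisfies
\[
(X-\log X+Y-4\log Y)'=(Y-4)^2.
\]
By LaSalle's principle, all orbits in the open quadrant tend to $(1,4)$ in backward time. By (B), any chain transitive set other than this source lies in the two axes. The flow there is one--dimensional, so the set is one of the saddles. By the limit property in (B), for small $\e$ each chain transitive set of \eqref{ex} in $\B_\pm$ projects into a prescribed small neighbourhood of one of these three points.

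Near the saddles use the variable $\chi_1=e^{2it}\chi$ and the time $\e t$. Then \eqref{nf} is a time dependent perturbation, of $C^1$ size $O(\sqrt\e)$, of
\[
\chi_1'=(2+\kappa Y/\kappa_2)\chi_1,\qquad Y'=Y(|\chi_1|^2+Y-5).
\]
The singularities $(0,0)$ and $(0,5)$ of this system are hyperbolic. So a fixed small neighbourhood of each contains exactly one entire solution of the perturbed system, and this solution is hyperbolic; see \cite{Cop}. Since \eqref{nf} is autonomous, uniqueness implies that this solution is a singularity of \eqref{nf}.

Near $(1,4)$ use the return map to $\{\arg\chi=0\}$. It equals $\mathrm{id}+\pi\e\mathcal Y+O(\e^{3/2})$ in $C^1$, where $\mathcal Y$ is the vector field \eqref{LV}. In a suitable norm its inverse is a contraction of a fixed neighbourhood of $(1,4)$. So the maximal invariant set of \eqref{nf} there is a single hyperbolic repelling periodic orbit.

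On $\B_\pm$ the remaining angle $\arg w$ has velocity $1+O(\sqrt\e)$. Hence these three sets lift to the hyperbolic singularity $\pm z_*$, a hyperbolic periodic orbit $\Gamma_\pm$, and an invariant torus $T_\pm$. The flow on $T_\pm$ is linearizable as in the proof of Theorem \ref{t1}, so $T_\pm$ is normally hyperbolic. Every chain transitive set in $\B_\pm$ lies in one of these three sets.

\smallskip
\noindent\emph{Step 5: perturbations.} Fix a small $\e>0$. We claim that for each $L>0$ the following holds for all vector fields sufficiently $C^1$ close to \eqref{ex} on a sufficiently large ball. \emph{Every compact minimal set meeting $\{|q|\le L\}$ lies in the continuation of one of the seven sets $0$, $\pm z_*$, $\Gamma_\pm$, $T_\pm$.}

Let $\B_0$ be a small closed ball about the origin in which $\frac d{dt}|q|^2<0$ for $q\ne0$. By Step 3, every orbit of \eqref{ex} meets the interior of $\B_0\cup\B_+\cup\B_-$. By compactness, so do the perturbed orbits through points of $\{|q|\le L\}$. The three boundaries remain transversal to the flow, so a minimal set meeting one of these regions is contained in it. By (B) and Step 4 it is close to one of the seven sets. The claim now follows from (A).

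\smallskip
\noindent\emph{Step 6: arbitrary degree.} Consider
\begin{equation}\label{high}
\dot q=af_\delta(q)+bq+S(q),\qquad f_\delta(q)=q^3\prod_{l=1}^{n-3}\Big(1-\frac{\delta q}l\Big),
\end{equation}
where $\delta>0$ and $S(q)=\sum_{k=0}^ns_kq^k$ with $s_k\in\HH$. For $n=3$ the product is empty.

In the variable $\widetilde q=\delta q$ and the time $t/\delta^2$, the vector field with $S=0$ is $af_1(\widetilde q)+\delta^2b\widetilde q$. The linear part of $af_1$ at $l\in\{1,\dots,n-3\}$ is multiplication by $af_1'(l)$, whose real part is nonzero. So there is $r>0$, independent of $\delta$, with the following property. For $\delta$ small, and $S$ small depending on $\delta$, each ball $\{|\delta q-l|\le r\}$ contains a sink or a source and lies in its basin. The only minimal set meeting such a ball is that singularity.

Outside these balls,
\[
|f_\delta(q)|\ge c_3|q|^3(1+\delta|q|)^{n-3},
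\]
with $c_3>0$ independent of $\delta$. Choose $L\ge1$ with $|b|/(c_3L^2)<a_0/3$. Then choose $\delta$, and after it $S$, so small that Step 5 applies and $|S|\le a_0|f_\delta|/3$ on the part of $\{|q|\ge L\}$ outside the balls.

All zeros of $f_\delta$ are real. By partial fractions, the function $h$ associated with $f_\delta$ is single valued and smooth on $\HH$ minus these zeros. On the region just described, \eqref{hdot} gives
\[
\dot h=a_0+\re\big((bq+S(q))f_\delta(q)^{-1}\big)\ge a_0/3 .
\]
So this region contains no nonempty compact invariant set.

We conclude that the compact minimal sets of \eqref{high} are $n$ singularities, two periodic orbits, and subsets of two tori. A periodic or minimal torus is a connected union of nonsingular compact minimal sets, so it is one of these two tori. The coefficients of $S$ range over a neighbourhood of $0$ in $\HH^{n+1}$. Taking the union of the resulting open sets over all small $\e$ proves $(a)$ and $(b)$. \qed

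\subsection{Proof of Theorem \ref{t4}}

We may take $a_*=i$. Let $f(\zeta)=c_*\zeta-\zeta^n$. By hypothesis $f$ has a zero $\zeta_0=x_0+iy_0$ with $y_0>0$. The number $\omega=f'(\zeta_0)=-(n-1)c_*$ is real and nonzero, so $\zeta_0$ is a center of \eqref{leaf}.

\smallskip
\noindent\emph{Step 1: homoclinic orbits of $\dot q=if(q)$.} For small $r>0$ set
\[
\rho=y_0-r,\qquad \zeta=\zeta_0+r(X+iY),\qquad p=\sqrt r\,P,\qquad \sigma=\sqrt r\,t .
\]
With a prime denoting $d/d\sigma$, the system $\X_\rho$ becomes
\begin{equation}\label{pend}
X'=-\frac{\omega PY}{y_0}+O(r),\qquad P'=\omega X+O(r),\qquad Y=\frac{P^2}{2y_0}-1+O(r).
\end{equation}
It is analytic in $r$ at $r=0$. For $r=0$ the origin of the $(X,P)$ plane is a hyperbolic saddle, with the homoclinic orbit $X^2+Y^2=1$, $P>0$.

For small $r>0$ the saddle continues to a saddle $(x_*(\rho),0)$ of $\X_\rho$. The point $\zeta_*=x_*+i\rho$ is the lowest point of a small convex closed leaf around $\zeta_0$. The lift of this leaf to $\{p>0\}$ is a homoclinic orbit. In the variables \eqref{pend} it depends smoothly on $r\ge0$. Its difference from the saddle decays exponentially, together with the $r$--derivative of this difference, uniformly in $r$.

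Let $v_*(\rho)$ and $B_*(\rho)$ be the values of $v$ and $B$ at $\zeta_*$. Since $v_*=-\omega r+O(r^2)$, both $B_*$ and $dB_*/d\rho$ are nonzero for small $r>0$.

As $\rho$ ranges over a short interval, the saddles give a normally hyperbolic annulus $\Lambda\subset\HH$ of periodic orbits, with coordinates $(\rho,\theta)$. It has a three--dimensional homoclinic manifold. (These homoclinic orbits lie on critical levels of the first integrals, and are not listed in \cite[Theorem 1$(c_2)$]{Z}.) The first integral
\[
G=h(\zeta)-h(\zeta_*(\rho))
\]
vanishes on this manifold. Its differential $dG=dh-d\rho/v_*$ vanishes on $\Lambda$ and nowhere else on the manifold.

\smallskip
\noindent\emph{Step 2: the Melnikov function.} Fix $\rho_0=y_0-r$ and put $\beta=B_*(\rho_0)$. For $\e>0$ and $\nu\in\R$ consider
\begin{equation}\label{pert}
\dot q=if(q)+\e\mathcal P(q),\qquad \mathcal P(q)=jq+\nu\big(f(q)-\beta q\big).
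\end{equation}
This is \eqref{ber} with $a=i+\e\nu$ and $c=c_*+\e a^{-1}(j-\nu\beta)$. Direct calculation and \eqref{hdot} give
\begin{equation}\label{jq}
d\rho(jq)=\re\big((x+ip)e^{i\theta}\big),\qquad dh(jq)=-\frac{\rho\cos\theta}y\,\im\frac\zeta{f(\zeta)} .
\end{equation}

By (A), $\Lambda$ persists as a locally invariant annulus $\Lambda_\e$, on which
\[
\dot\theta=B_*(\rho)+O(\e),\qquad
\dot\rho=\e\big[x_*\cos\theta+\nu\rho(B_*(\rho)-\beta)\big]+O(\e^2).
\]
Its return map is $\rho\mapsto\rho+2\pi\e\nu\rho(B_*-\beta)/|B_*|+O(\e^2)$. Choose the sign of $\nu$ so that $\nu\,dB_*/d\rho<0$. For small $\e$ there is then a hyperbolic periodic orbit $\Gamma_\e$, which is $O(\e)$ close to $\{\rho=\rho_0\}$. It attracts a neighbourhood in $\Lambda_\e$ whose size is independent of $\e$.

Take a rotation invariant section $\Sigma$ transversal to the homoclinic orbits, with coordinates $(G,\rho,\theta)$. The unstable and stable manifolds of $\Lambda_\e$ meet $\Sigma$ in graphs $G=G^u(\rho,\theta,\e)$ and $G=G^s(\rho,\theta,\e)$. Over a fixed neighbourhood of $\rho=\rho_0$, the second graph is contained in $W^s(\Gamma_\e)$. The manifold $W^u(\Gamma_\e)$ meets the first graph in a closed curve on which $\rho=\rho_0+o(1)$, in the $C^1$ sense as a function of $\theta$. So a transversal homoclinic orbit exists for small $\e$ provided that
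\[
\mathcal M(\theta)=\partial_\e(G^u-G^s)(\rho_0,\theta,0)
\]
has a simple zero.

Let $q_\e^{u}(t)$ and $q_\e^{s}(t)$ be the solutions starting on the two graphs over $(\rho_0,\theta)$. The functions $dG(\partial_\e q^{u,s}_\e(t)|_{\e=0})$ have time derivative $dG(\mathcal P)$. They tend to zero as $t\to-\infty$ and $t\to+\infty$ respectively, because $dG$ decays exponentially and the variations grow at most polynomially. Thus $\mathcal M=\int_\R dG(\mathcal P)\,dt$ along the unperturbed homoclinic orbit. By \eqref{jq},
\[
\mathcal M(\theta)=-\re(Je^{i\theta})+\nu J_1 ,
\]
where $J_1$ is independent of $\theta$ and $\nu$, and
\[
J=\int_\R e^{i\vartheta(t)}\Big[\frac{\rho_0}y\im\frac\zeta{f(\zeta)}+\frac{x+ip}{v_*}\Big]dt,
\qquad \vartheta(t)=\int_0^tB\,dt .
\]
If $J\ne0$, then $\mathcal M$ has simple zeros for all small $\nu$.

\smallskip
\noindent\emph{Step 3: $J\ne0$ for small $r$.} The bracket in $J$ vanishes at the saddle. So by Step 1 we may expand under the integral sign, with exponentially decaying remainders. Using $f(\zeta)=\omega r(X+iY)+O(r^2)$, we obtain
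\[
\omega r^{3/2}J=\int_\R e^{i\sqrt r\,\Theta}\big[y_0X-x_0(1+Y)-i\sqrt r\,P\big]d\sigma+O(r).
\]
Here $X,Y,P$ are evaluated on the homoclinic orbit of \eqref{pend} with $r=0$, and $\Theta'=\omega Y/y_0$ with $\Theta(0)=0$.

Since $P'=\omega X$, we have $\int X\,d\sigma=0$. If $x_0\ne0$, it follows that
\[
\omega r^{3/2}J\longrightarrow-\frac{x_0}{2y_0}\int_\R P^2d\sigma\ne0 .
\]
If $x_0=0$, we use the next order. Integration by parts gives
\[
y_0\int_\R\Theta X\,d\sigma=-\int_\R PY\,d\sigma=\frac{y_0}\omega\int_\R X'\,d\sigma=0 .
\]
Hence $\omega r^{3/2}J=-i\sqrt r\int_\R P\,d\sigma+O(r)$. This is nonzero for small $r$, because $P>0$.

We now choose $r$, then $\nu$, and then $\e$ sufficiently small. Equation \eqref{pert} has a transversal homoclinic orbit, and its parameters tend to $(i,c_*)$ as $\e\to0$. The theorem follows from (C). \qed

\section{Appendix: the quadratic case}

The hypothesis $n\ge3$ in Theorem \ref{t2} is necessary. If $n=2$, a real translation and a rescaling of time give $f(\zeta)=\zeta^2+k$ with $k\in\R$. For $z=x+ip$, system \eqref{red} reads
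\[
\dot z=i(z^2+k-\rho^2),\qquad \dot\theta=2\re z .
\]
A periodic orbit has index one, so it surrounds exactly one zero of $z^2+k-\rho^2$, and this zero is simple. Therefore
\[
R=\frac1{2\pi}\re\oint\frac{2z\,dz}{i(z^2+k-\rho^2)}=\pm1 .
\]
All tori in $\T$ are periodic, in agreement with \cite[Theorem 2$(a)$]{Z}.

\end{document}
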